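\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Sharp Bound on the Number of Strings\\ with the Same Composition Multiset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In polymer-based data storage, a binary string has to be recovered from the multiset of compositions of its substrings. We study the largest number $E_n$ of strings of length $n$ that share this multiset. Acharya, Das, Milenkovic, Orlitsky and Pan placed the growth exponent of $E_n$ between $\log_3 2\approx 0.63$ and $1.23$. We close this gap by proving that $E_n\le (n+1)^{\log_3 2}$ for every $n$. Consequently, the shortest length at which $2^k$ strings share a composition multiset is exactly $3^k-1$.

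The main step is a gap theorem for the Mahler measure of nonreciprocal polynomials that are congruent to their reciprocals modulo $2$: only two values at most $\sqrt3$ occur. As an application, we obtain a sharp bound on the number of $\pm1$ sequences of odd length with a given aperiodic autocorrelation.

We also prove the exact formula for $E_n$ conjectured by Acharya \emph{et al.} when $n+1$ is odd and has two distinct prime divisors. That formula remains open for general $n$.
\end{abstract}

\section{Introduction}
Synthetic polymers are a candidate medium for dense and durable data storage \cite{Ouahabi}. Two monomers of different masses stand for the two bits, and a chain of monomers stands for a string. To read the chain, a mass spectrometer breaks many copies of it and weighs the fragments. A mass says nothing about the order of the bits in a fragment, so different strings may produce the same readout. It is a basic problem to find out how many can do so.

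The mathematical study of this problem began with \cite{ADMOP}. In that model the reader obtains the \emph{composition multiset} of the string, which lists the numbers of zeros and ones in every substring. Let $E_n$ be the largest number of strings of length $n$ with a common composition multiset. For $N=2^{e_0}p_1^{e_1}\cdots p_l^{e_l}$, where the $p_i$ are distinct odd primes, put
\[
\lambda(N)\triangleq\lfloor e_0/2\rfloor+e_1+\cdots+e_l ,
\]
and let $d(N)$ be the number of divisors of $N$. The authors of \cite{ADMOP} proved that
\begin{equation}\label{eq_known}
2^{\lambda(n+1)}\le E_n\le\min\left\{2^{d(n+1)-1},\,(n+1)^{1.23}\right\}.
\end{equation}
They showed that the lower bound is exact when $n+1$ is a prime power or twice a prime power, and conjectured that it is always exact. When $n+1$ is a power of $3$ it equals $(n+1)^{\log_3 2}$. The exponent $1.23$ comes from the bound of \cite{SSL} for the turnpike problem.

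Subsequent papers constructed codes for this model, with and without errors \cite{PGM,BWY}, and gave faster reconstruction algorithms \cite{GM}. To the best of our knowledge, the upper bound in \eqref{eq_known} has not been improved. This leaves the following questions.
\begin{itemize}
\item[] \textbf{Question 1:} What is the least $\kappa$ such that $E_n\le(n+1)^\kappa$ for all $n$?
\item[] \textbf{Question 2:} Given $k$, what is the shortest length at which $2^k$ strings share a composition multiset?
\item[] \textbf{Question 3:} For which further $n$ is the lower bound in \eqref{eq_known} exact?
\end{itemize}

We settle the first two questions. The answers are $\log_3 2$ and $3^k-1$, as the conjecture predicts (Theorem~\ref{thm_main}). For the third question our answer is partial: we prove the conjectured formula for new infinite families of lengths (Corollary~\ref{cor_exact} and Theorem~\ref{thm_two}), but not for all lengths.

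Our starting point is the result of \cite{ADMOP} that equivalent strings arise by reversing factors of a generating polynomial. We specialize this polynomial so that its coefficients become $\pm1$ and each factor becomes congruent to its reciprocal modulo $2$. As in \cite{SSL}, we then count factors by means of the Mahler measure. Borwein, Hare and Mossinghoff \cite{BHM} showed that the measure of a nonreciprocal polynomial of this kind is at least the golden ratio, which would give the exponent $0.72\ldots$. To reach $\log_3 2$, we classify the factors of measure at most $\sqrt3$ and count those separately.

Several of our tools are classical. Writing the quotient of a polynomial and its reciprocal as a quotient of bounded analytic functions is the method of Smyth \cite{Smyth}, and a gap above Smyth's constant is studied in \cite{Smyth,DD}. Reversing a factor and comparing sums of squares goes back to Ljunggren \cite{Ljunggren}; see \cite{Kogler} for a recent use. The sum of a generating polynomial and its reciprocal, together with the set of degrees at which they differ, was used in \cite{YE} for prefix-suffix compositions. We use the same two objects for the reversal of a single factor.

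The rest of the paper is arranged as follows. Section~\ref{sec_prelim} fixes notation and reduces the problem to polynomials with coefficients $\pm1$. Section~\ref{sec_gap} contains the classification. In Section~\ref{sec_bound} we answer Questions 1 and 2 and treat autocorrelations. Section~\ref{sec_two} addresses Question 3 by a different argument. Section~\ref{sec_conclusion} lists what remains open.

\section{Preliminaries}\label{sec_prelim}
Throughout, $N=n+1$. For $\bs=s_1\cdots s_n\in\{0,1\}^n$, let $E(\bs)$ be the set of strings with the same composition multiset as $\bs$, so that $E_n=\max_{\bs}|E(\bs)|$. Put $w_i=s_1+\cdots+s_i$ and $w_0=0$.

\begin{definition}
The \emph{generating polynomial} of $\bs$ is $P_\bs(x,y)\triangleq\sum_{i=0}^n x^{w_i}y^{i-w_i}$. The \emph{reciprocal} of $A\in\ZZ[x,y]$ is $A^*\triangleq x^{\deg_xA}y^{\deg_yA}A(1/x,1/y)$.
\end{definition}

The polynomial $P_\bs^*$ generates the reversal of $\bs$. We normalize all factors of $P_\bs$ to have constant term $1$.

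\begin{lemma}[\cite{ADMOP}]\label{lem_admop}
Let $P_\bs=\prod_jA_j$ be the factorization into irreducible polynomials in $\ZZ[x,y]$. Then $\{P_\bt:\bt\in E(\bs)\}$ is the set of all products $\prod_j\tilde A_j$ with $\tilde A_j\in\{A_j,A_j^*\}$.
\end{lemma}

Since $P_\bs(z,z)=1+z+\cdots+z^{N-1}$, each $A_j(z,z)$ is a product of cyclotomic polynomials other than $z-1$, and hence is monic and palindromic. The homogeneous part of $P_\bs$ of highest degree is $x^{\deg_xP_\bs}y^{\deg_yP_\bs}$. Degrees add under multiplication, so the corresponding part of $A_j$ is $x^{\deg_xA_j}y^{\deg_yA_j}$. In particular,
\begin{equation}\label{eq_diag}
A_j^*(z,z)=A_j(z,z).
\end{equation}

We now turn to one variable. We write $\int F$ for the mean of $F$ on the unit circle, $\|F\|^2=\int|F|^2$, and $[z^i]F$ for the coefficient of $z^i$. The \emph{Mahler measure} of a nonzero polynomial is $M(a)=\exp\int\log|a|$. It is multiplicative, and $1\le M(a)\le\|a\|$ for nonzero $a\in\ZZ[z]$. A \emph{Littlewood polynomial of length $N$} has degree $N-1$ and all $N$ coefficients in $\{1,-1\}$.

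Let $\cU$ be the set of $a\in\ZZ[z]$ with $a(0)=1$ and leading coefficient $\pm1$. For $a\in\cU$, let $a^\dagger=\pm z^{\deg a}a(1/z)$, with the sign chosen so that $a^\dagger\in\cU$. This operation is multiplicative, and $|a^\dagger|=|a|$ on the unit circle.

\begin{definition}
A polynomial $a\in\cU$ is \emph{switchable} if $a\equiv a^\dagger\pmod 2$ and $a\ne a^\dagger$. In this case we put
\[
e_a\triangleq\frac{a+a^\dagger}2,\qquad o_a\triangleq\frac{a-a^\dagger}2,\qquad r_a\triangleq\frac{o_a}{e_a}.
\]
\end{definition}

Here $e_a,o_a\in\ZZ[z]$, $e_a(0)=1$ and $o_a(0)=0$. Thus $r_a$ is a nonzero power series with integer coefficients and no constant term, and $a/a^\dagger=(1+r_a)/(1-r_a)$.

\begin{lemma}\label{lem_reduce}
For every $\bs\in\{0,1\}^n$ there are $k\ge0$ switchable polynomials whose product divides a Littlewood polynomial of length $N$, such that $|E(\bs)|\le2^k$.
\end{lemma}
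\begin{IEEEproof}
The Littlewood polynomial $P_\bs(-z,z)=\sum_i(-1)^{w_i}z^i$ determines $\bs$. Put $a_j=A_j(-z,z)$. By the form of the highest part of $A_j$, we have $a_j\in\cU$ and $A_j^*(-z,z)=a_j^\dagger$. By \eqref{eq_diag}, $a_j\equiv a_j^\dagger\pmod2$. Lemma~\ref{lem_admop} shows that $\bt\mapsto P_\bt(-z,z)$ maps $E(\bs)$ injectively to products $\prod_j\tilde a_j$ with $\tilde a_j\in\{a_j,a_j^\dagger\}$. Take $k$ to be the number of $j$ with $a_j\ne a_j^\dagger$.
\end{IEEEproof}

\begin{example}\label{ex_nine}
For $\bs=01001101$ we have $P_\bs=(1+y+xy)(1+xy^2+x^3y^3)$ and
\[
P_\bs(-z,z)=(1+z-z^2)(1-z^3-z^6).
\]
Both factors are switchable. The set $E(\bs)$ consists of $01001101$, $01101001$ and their reversals.
\end{example}

The next lemma shows that the positions changed by reversing a factor depend only on that factor.

\begin{lemma}\label{lem_switch}
Let $L$ be a Littlewood polynomial of length $N$ with a switchable divisor $a$. Then $L'=La^\dagger/a$ is a Littlewood polynomial of length $N$. For $0\le i<N$, the polynomials $L$ and $L'$ differ in degree $i$ if and only if the coefficient of $z^i$ in $o_a/((1-z)a)$ is odd.
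\end{lemma}
\begin{IEEEproof}
We have $\deg L'=N-1$ and $L'\equiv L\pmod 2$, so $L'$ has $N$ odd coefficients. They are all $\pm1$ because $\|L'\|^2=\|L\|^2=N$. For the second statement, note that $(L-L')/2=o_aL/a$ and that $L\equiv1/(1-z)$ modulo $2$ and $z^N$.
\end{IEEEproof}

\section{Switchable polynomials of small Mahler measure}\label{sec_gap}
Let $\varphi=(1+\sqrt5)/2$, and define
\[
B_3(Z)\triangleq1+Z-Z^2,\qquad B_5(Z)\triangleq1+Z-Z^2-Z^3+Z^4 .
\]
Note that $B_\rho^\dagger(Z)=B_\rho(-Z)$. We call the polynomials $B_\rho(\pm z^\alpha)$, with $\rho\in\{3,5\}$ and $\alpha\ge1$, \emph{exceptional}. An exceptional $b$ is switchable. It is coprime to $b^\dagger$, since $e_b$ and $o_b$ have no common root. The goal of this section is the following theorem.

\begin{theorem}\label{thm_gap}
Let $a$ be switchable with $M(a)\le\sqrt3$. Then $a/a^\dagger=b/b^\dagger$ for some exceptional polynomial $b$. In particular, $b$ divides $a$.
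\end{theorem}

Thus the nonreciprocal part $b$ of $a$ has measure $M(B_3)=\varphi$ or $M(B_5)=1.722\ldots$.

For the rest of this section we fix such an $a$ and write $M=M(a)$ and $r=r_a$. Let $z^\alpha$ be the lowest power occurring in $r$, and put $Z=z^\alpha$. Replacing $a$ by $a^\dagger$ negates $r$, so we may assume that $[z^\alpha]r>0$. We must show that $r=r_b$ for $b=B_3(Z)$ or $b=B_5(Z)$.

Write $a=\prod_i(1-\zeta_iz)$, and obtain $c$ from $a$ by replacing every $\zeta_i$ with $|\zeta_i|>1$ by $1/\bar\zeta_i$. Then $c$ is a real polynomial without zeros in the open unit disc, $c(0)=1$, and $|a|=M|c|$ on the circle. Define
\[
f=a/c,\qquad g=a^\dagger/c,\qquad p=(f+g)/2,\qquad q=(f-g)/2 .
\]
These rational functions have real Taylor coefficients and no poles in the closed disc. We have $|f|=|g|=M$ on the circle, and
\[
p(0)=1,\qquad q=rp .
\]
We write $p_i,q_i$ for the Taylor coefficients, with $p_i=q_i=0$ for $i<0$.

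\subsection{The First Coefficients}

\begin{lemma}\label{lem_test}
For all real Laurent polynomials $V,W$ and all integers $i$,
\begin{align}
\|pV+qW\|^2+\|qV+pW\|^2&\le3\left(\|V\|^2+\|W\|^2\right),\label{eq_norm}\\
\left|[z^i]\left(qV^2+qW^2+2pVW\right)\right|&\le\sqrt3\left(\|V\|^2+\|W\|^2\right).\label{eq_coef}
\end{align}
\end{lemma}
\begin{IEEEproof}
The sum and the difference of $pV+qW$ and $qV+pW$ are $f(V+W)$ and $g(V-W)$. The function in \eqref{eq_coef} equals $\frac12\left(f(V+W)^2-g(V-W)^2\right)$. Both claims now follow from $|f|=|g|\le\sqrt3$ and the parallelogram law.
\end{IEEEproof}

\begin{lemma}\label{lem_first}
We have $r=Z+O(z^{3\alpha})$.
\end{lemma}
\begin{IEEEproof}
Taking $V=1$, $W=Z/\sqrt3$ and $i=\alpha$ in \eqref{eq_coef} gives $[z^\alpha]r\le2/\sqrt3$. Hence $[z^\alpha]r=1$.

Suppose that $r=Z(1+dz^\delta+\cdots)$ with a nonzero integer $d$ and $0<\delta<2\alpha$. From $q=rp$ we get
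\begin{equation}\label{eq_shift}
q_{\alpha+i}=p_i\ \text{ for all integers }i<\delta,\qquad q_{\alpha+\delta}=p_\delta+d .
\end{equation}
Put $\eps=\sgn d$, $Y=\eps z^\delta$ and $\mu=2\delta-2\alpha$. Note that $\mu<\delta$. We reach a contradiction in three steps.

\emph{Step 1: $\eps p_\delta<-0.439$.} In \eqref{eq_coef} take
\[
V=1+\frac{9}{8\sqrt3}Y,\qquad W=Z\left(\frac18+\frac{Y}{\sqrt3}\right),\qquad i=\alpha+\delta .
\]
By \eqref{eq_shift}, the coefficients of $z^i$ in $\eps qV^2$, $\eps qW^2$ and $2\eps pVW$ are, respectively,
\[
|d|+\eps p_\delta+\frac{9}{4\sqrt3},\qquad 0,\qquad \frac{\eps p_\delta}4+\frac{73}{32\sqrt3}.
\]
The right side of \eqref{eq_coef} is $\frac{170}{32\sqrt3}$. Therefore $\frac54\eps p_\delta\le\frac{25}{32\sqrt3}-1<-0.5489$, and the claim follows.

\emph{Step 2: $p_\mu<-0.09$.} Let $t=0.35$, and in \eqref{eq_coef} take
\[
V=1-\frac{t}{\sqrt3}Y,\qquad W=Z\left(\frac1{\sqrt3}-tY^{-1}\right),\qquad i=\alpha .
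\]
We have $q_{\delta-\alpha}=0$ and $q_{2\delta-\alpha}=p_\mu$. So the coefficients of $z^i$ in $qV^2$, $qW^2$ and $2pVW$ are, respectively,
\[
1,\qquad t^2p_\mu,\qquad \frac{2(1+t^2)}{\sqrt3}-2t\eps p_\delta .
\]
The right side of \eqref{eq_coef} is $4(1+t^2)/\sqrt3$. By Step 1,
\[
0.1225\,p_\mu\le\frac{2(1+t^2)}{\sqrt3}-1+2t\eps p_\delta<0.2962-0.3073 ,
\]
which proves the claim. Since $p_i\ge0$ for $i\le0$, we also obtain $0<\mu<\delta$.

\emph{Step 3.} Put $\xi=-\eps/2$ and $U=z^{\delta-\mu}-\frac32z^\delta$, and take
\[
V=\xi+\varphi U,\qquad W=Z(U-\varphi\xi).
\]
Then $\|V\|^2+\|W\|^2=\frac72(1+\varphi^2)$. Let $H_1=pV+qW$ and $H_2=(qV+pW)/Z$. Since $\delta<2\alpha$, modulo $z^{\delta+1}$ we have
\[
H_1\equiv p\,(\xi+\varphi U),\qquad H_2\equiv p\,(-\xi/\varphi+\varphi^2U)+d\xi z^\delta .
\]
Define $T_1=(H_1+\varphi H_2)/(1+\varphi^2)$ and $T_2=(\varphi H_1-H_2)/(1+\varphi^2)$. By \eqref{eq_norm},
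\[
\|T_1\|^2+\|T_2\|^2=\frac{\|H_1\|^2+\|H_2\|^2}{1+\varphi^2}\le10.5 .
\]
On the other hand, $1+\varphi^2=\sqrt5\varphi$ gives
\[
T_1\equiv\varphi\,pU-\frac{|d|}{2\sqrt5}z^\delta\pmod{z^{\delta+1}},\qquad |T_2(0)|=\frac1{2\varphi}.
\]
The coefficients of $pU$ in degrees $\delta-\mu$ and $\delta$ are $1$ and $p_\mu-\frac32<-1.59$. Hence
\[
\|T_1\|^2+\|T_2\|^2\ge\varphi^2+\left(1.59\varphi+\frac1{2\sqrt5}\right)^2+\frac1{4\varphi^2}>2.618+7.819+0.095>10.5,
\]
a contradiction.
\end{IEEEproof}

\subsection{The Remaining Coefficients}
We next compare $r$ with the two exceptional series. The following setup covers both comparisons.

Let $u$ be a real polynomial of degree $h$ with $u(0)=1$, leading coefficient $m>0$, and no zeros on the circle. Put
\[
v(Z)=\frac{Z^hu(1/Z)}m,\qquad C(Z)=\frac{u(Z)u(1/Z)}m,\qquad b(Z)=u(Z)v(-Z),
\]
and suppose that $b$ is $B_3$ or $B_5$. Define
\[
F=mf\,\frac{v(Z)}{u(Z)},\qquad G=mg\,\frac{v(-Z)}{u(-Z)},\qquad \Delta=b(-Z)f-b(Z)g .
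\]
Then $F(0)=G(0)=m$, and direct substitution gives
\begin{equation}\label{eq_delta}
F-G=\frac{m\Delta}{u(Z)u(-Z)},\qquad \Delta=2p\,e_b\,(r-r_b).
\end{equation}
On the unit circle $|v|=|u|/m$, so there
\begin{equation}\label{eq_circle}
|F|=|G|=M,\qquad |F-G|=|\Delta|/|b(Z)|,\qquad C(Z)C(-Z)=|b(Z)|^2 .
\end{equation}
We write $X=Z+Z^{-1}$, which takes values in $[-2,2]$ on the circle.

\begin{lemma}\label{lem_compare}
Suppose that $r-r_b=dz^\ell+O(z^{\ell+1})$. Let $S_+$ and $S_-$ be real Laurent polynomials that are divisible by $C(Z)$ and $C(-Z)$, respectively, and have no term of degree less than $-\ell$. If $S_++S_-$ is a constant $\gamma$, then
\[
\int(S_+F+S_-G)=m\left(\gamma+2d\,[z^{-\ell}]S_+\right).
\]
\end{lemma}
\begin{IEEEproof}
By the divisibility assumption, the integrand has no pole in the closed disc except possibly at $0$. So its mean is the constant term of its Laurent expansion at $0$. The integrand equals $\gamma G+S_+(F-G)$, and $F-G=2mdz^\ell+O(z^{\ell+1})$ by \eqref{eq_delta}.
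\end{IEEEproof}

\begin{lemma}\label{lem_three}
Either $r=r_b$ for $b=B_3(Z)$, or $r=Z+O(z^{3\alpha+1})$.
\end{lemma}
\begin{IEEEproof}
Take $u=1+\varphi Z$. Then $m=\varphi$, $b=B_3$, $C(\pm Z)=\sqrt5\pm X$ and $r_b=Z+Z^3+Z^5+\cdots$. Suppose that $r-r_b=dz^\ell+\cdots$ with a nonzero integer $d$. By Lemma~\ref{lem_first}, $\ell\ge3\alpha$. The second alternative of the lemma is the case $(\ell,d)=(3\alpha,-1)$, so assume that we are not in this case.

Let $j=\ell-2\alpha\ge\alpha$, and define
\[
\sigma=\begin{cases}
\frac15\left(X+\sgn(d)(z^j+z^{-j})\right),&\text{if }\ell>3\alpha\text{ or }d>0,\\[2pt]
-\frac1{10}X,&\text{if }\ell=3\alpha\text{ and }d\le-2,
\end{cases}
\qquad
S_\pm=(\sqrt5\pm X)\left(1\mp(\sqrt5\mp X)\sigma\right).
\]
Both $S_+$ and $S_-$ are nonnegative on the circle. Indeed, in the first case $\pm\sigma\le(2\pm X)/5$ and $(\sqrt5\mp X)(2\pm X)\le(2+\sqrt5)^2/4<5$. In the second case $|\sigma|\le1/5$ and $\sqrt5+2<5$.

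Moreover, $S_++S_-=2\sqrt5$ and $d\,[z^{-\ell}]S_+=d\,[z^{-j}]\sigma\ge1/5$. By \eqref{eq_circle} and Lemma~\ref{lem_compare},
\[
2\sqrt5\,M\ge\varphi\left(2\sqrt5+\tfrac25\right).
\]
This gives $M>1.76>\sqrt3$, a contradiction.
\end{IEEEproof}

\begin{lemma}\label{lem_five}
If $r=Z+O(z^{3\alpha+1})$, then $r=r_b$ for $b=B_5(Z)$.
\end{lemma}
\begin{IEEEproof}
Let $\tau=(1+\sqrt{13})/2$, so that $\tau-1/(\tau-2)=-1$. Let $m>1$ satisfy $m+1/m=\tau$. Then $m>1.72$. Take $u=1+\frac m{m-1}Z+mZ^2$. We have $v=1+\frac1{m-1}Z+\frac1mZ^2$ and
\[
u(Z)v(-Z)=1+Z+\left(\tau-\frac1{\tau-2}\right)Z^2-Z^3+Z^4=B_5(Z).
\]
On the circle $|B_5(Z)|^2=(X^2-3)^2+4-X^2=X^4-7X^2+13>0$. Write $C(Z)=X^2+\beta X+\eta$, where $\beta>0$ and $\eta=C(\sqrt{-1})>0$. The last identity in \eqref{eq_circle} yields
\[
\eta=\sqrt{13},\qquad \beta^2=7+2\sqrt{13}\in(14.2,\,14.3).
\]

Suppose that $r-r_b=dz^\ell+\cdots$ with a nonzero integer $d$. Since $r_b=(Z-Z^3)/(1-Z^2+Z^4)=Z-Z^5+\cdots$, we have $\ell>3\alpha$. Put $S_\pm=C(\pm Z)(\beta\mp X)$. These functions are positive on the circle, their sum is $\gamma=2\beta\eta$, and they have no term of degree less than $-3\alpha$. Lemma~\ref{lem_compare} gives $\int(S_+F+S_-G)=m\gamma$, and therefore
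\[
\int\left(S_+|F-M|^2+S_-|G-M|^2\right)=2\gamma M(M-m).
\]
By the Cauchy--Schwarz inequality and \eqref{eq_circle}, the integrand is at least
\[
\frac{S_+S_-}{\gamma}|F-G|^2=\frac{(\beta^2-X^2)|\Delta|^2}{\gamma}.
\]
By \eqref{eq_delta}, the first nonzero Taylor coefficient of $\Delta$ is $2d$, so $\|\Delta\|^2\ge4$. Using $\gamma^2=52\beta^2$ and $M<1.733$, we conclude that
\[
40<4(\beta^2-4)\le2\gamma^2M(M-m)<104\cdot14.3\cdot1.733\cdot0.013<34,
\]
which is absurd.
\end{IEEEproof}

Lemmas~\ref{lem_three} and \ref{lem_five} together prove Theorem~\ref{thm_gap}.

\begin{remark}
There is little room above $\sqrt3=1.732\ldots$. The switchable polynomial $1-z^2+z^3+z^4-z^6$ has $r=z^3+z^5+\cdots$, and numerically its measure is about $1.737$. This explains the narrow margins in Lemma~\ref{lem_first}.
\end{remark}

\section{The number of equivalent strings}\label{sec_bound}
A factor of measure larger than $\sqrt3$ contributes more than $3$ to $M(L)^2\le N$. An exceptional factor contributes less. We show that it instead forces $L$ to be tiled by copies of that factor.

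\subsection{Removing an Exceptional Factor}
Let $b=B_\rho(Z)$, where now $Z=\pm z^\alpha$. Define the \emph{digit} of the monomial $z^i$ to be $\lfloor i/\alpha\rfloor\bmod\rho\in\{0,\ldots,\rho-1\}$. Multiplication by $Z$ raises the digit by one modulo $\rho$. Let $\pi_b$ be the linear map that keeps the terms of digit $0$ and deletes all others. Let $\tau_b$ be the linear map that negates the terms of odd digit. All such maps commute, even for different $b$.

\begin{lemma}\label{lem_tile}
Let $b$ be as above.
\begin{itemize}
\item[(i)] If $L$ is a Littlewood polynomial divisible by $b$, then $Lb^\dagger/b=\tau_bL$.
\item[(ii)] If $R\in\ZZ[z]$ is divisible by $b$ and $Rb^\dagger/b=\tau_bR$, then $R/b=\pi_bR$ and $\|R/b\|^2=\|R\|^2/\rho$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(i) Modulo $2$ we have $b\equiv(1-Z^\rho)/(1-Z)$, and so
\[
\frac{o_b}{(1-z)b}\equiv\frac{o_b\,(1+z+\cdots+z^{\alpha-1})}{1-Z^\rho}.
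\]
Here $o_b=Z$ if $\rho=3$, and $o_b=Z-Z^3$ if $\rho=5$. Thus the odd coefficients are exactly those of odd digit, and Lemma~\ref{lem_switch} applies.

(ii) Write $Q=R/b=Q_0+\cdots+Q_{\rho-1}$, where $Q_i$ collects the terms of digit $i$. The polynomial $o_bQ=(R-\tau_bR)/2$ has only odd digits, and $e_bQ=(R+\tau_bR)/2$ has only even digits. If $\rho=3$, the first fact gives $Q=Q_0$. If $\rho=5$, the parts of $o_bQ$ of digits $0,2,4$ and the part of $e_bQ$ of digit $1$ give
\[
Q_4=Z^2Q_2,\qquad Q_1=Z^2Q_4,\qquad Q_3=Z^2Q_1,\qquad Q_1-Z^2Q_4+Z^4Q_2=0 .
\]
Hence $Q_2=0$, and again $Q=Q_0$. In both cases $R=bQ$ is the sum of $Q,\pm ZQ,\ldots,\pm Z^{\rho-1}Q$, and these have different digits. Both claims follow.
\end{IEEEproof}

\subsection{The General Bound}

\begin{theorem}\label{thm_littlewood}
If a product of $k$ switchable polynomials divides a Littlewood polynomial of length $N$, then $3^k\le N$.
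\end{theorem}
\begin{IEEEproof}
Let $a_1\cdots a_k$ divide $L$, and number the factors so that $M(a_j)\le\sqrt3$ exactly for $j\le l$. For $j\le l$, Theorem~\ref{thm_gap} provides an exceptional divisor $b_j$ of $a_j$. Put $D_j=b_1\cdots b_j$ and $\Pi_j=\pi_{b_1}\cdots\pi_{b_j}$. We claim that, for $0\le j\le l$, \emph{every} Littlewood polynomial $K$ of length $N$ divisible by $D_j$ satisfies
\begin{equation}\label{eq_induct}
K/D_j=\Pi_jK\qquad\text{and}\qquad\|K/D_j\|^2\le N/3^j .
\end{equation}

This is clear for $j=0$. Let $j\ge1$ and $R=K/D_{j-1}$. By Lemma~\ref{lem_tile}(i), the Littlewood polynomial $\tau_{b_j}K$ equals $Kb_j^\dagger/b_j$, so it is divisible by $D_{j-1}$. Applying the induction hypothesis to it and to $K$, we get
\[
Rb_j^\dagger/b_j=(\tau_{b_j}K)/D_{j-1}=\Pi_{j-1}\tau_{b_j}K=\tau_{b_j}\Pi_{j-1}K=\tau_{b_j}R .
\]
Now Lemma~\ref{lem_tile}(ii) gives \eqref{eq_induct}.

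Finally, $L/D_l$ is divisible by $a_{l+1}\cdots a_k$ in $\ZZ[z]$. Therefore
\[
3^{k-l}\le M(L/D_l)^2\le\|L/D_l\|^2\le N/3^l ,
\]
and so $3^k\le N$.
\end{IEEEproof}

We can now answer Questions 1 and 2.

\begin{theorem}\label{thm_main}
For all $n\ge1$,
\[
E_n\le2^{\lfloor\log_3(n+1)\rfloor}\le(n+1)^{\log_32},
\]
with equality throughout when $n+1$ is a power of $3$. For every $k\ge1$, the least $n$ with $E_n\ge2^k$ is $3^k-1$.
\end{theorem}
\begin{IEEEproof}
The upper bound follows from Lemma~\ref{lem_reduce} and Theorem~\ref{thm_littlewood}. The lower bound in \eqref{eq_known} gives $E_{3^k-1}\ge2^k$.
\end{IEEEproof}

\begin{corollary}\label{cor_exact}
Let $n+1=3^jm$ with $j\ge0$ and $m\in\{4,5,7,8,16,20,25,64,80\}$. Then $E_n=2^{\lambda(n+1)}$.
\end{corollary}
\begin{IEEEproof}
Each listed $m$ satisfies $\lfloor\log_3m\rfloor=\lambda(m)$, so the bound of Theorem~\ref{thm_main} meets the lower bound in \eqref{eq_known}.
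\end{IEEEproof}

\subsection{Sequences with the Same Autocorrelation}
Two $\pm1$ sequences have the same \emph{aperiodic autocorrelation} if their Littlewood polynomials satisfy $L(z)L(1/z)=K(z)K(1/z)$. The authors of \cite{KRW} found all such coincidences up to length $44$ by computer.

\begin{corollary}\label{cor_auto}
For odd $N$, at most $2N^{\log_32}$ sequences in $\{1,-1\}^N$ share an aperiodic autocorrelation. This bound is attained when $N$ is a power of $3$.
\end{corollary}
\begin{IEEEproof}
The factor $2$ accounts for the overall sign, so let $L,K\in\cU$ have the same autocorrelation. Then $LL^\dagger=KK^\dagger$. Write $L=ca$ and $K=ca'$ with $a,a'\in\cU$ coprime. From $aa^\dagger=a'a'^\dagger$ and $\deg a=\deg a'$ we get $a'=a^\dagger$. Since $K\equiv L\pmod2$, also $a\equiv a^\dagger\pmod2$.

As $N$ is odd, $L\equiv(1-z^N)/(1-z)$ is squarefree modulo $2$. So a divisor $a\in\cU$ of $L$ satisfies $a\equiv a^\dagger$ exactly when its set of roots modulo $2$ is closed under inversion. Such divisors are closed under greatest common divisors and under $a\mapsto L/a$. Hence each is a product of minimal nonconstant ones, and the product of all the minimal ones is $L$. If $k$ of the minimal ones are switchable, there are at most $2^k$ choices for $K$, and $3^k\le N$ by Theorem~\ref{thm_littlewood}.

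For $N=3^k$, the $2^{k+1}$ polynomials $\pm\prod_{j=0}^{k-1}B_3(\pm z^{3^j})$ attain the bound.
\end{IEEEproof}

\section{The case of two prime divisors}\label{sec_two}
So far we have used only the size of $N$. In this section we use its divisors. We keep the factorization $P_\bs=\prod_jA_j$ of Lemma~\ref{lem_admop}.

\begin{definition}
For $A\in\ZZ[x,y]$ with constant term $1$, define integers $\nu_A(i)$ by
\[
\frac{\frac{\partial}{\partial t}A(tz,z)\big|_{t=1}}{A(z,z)}=\sum_{i\ge1}\nu_A(i)z^i .
\]
\end{definition}

Clearly $\nu_{AB}=\nu_A+\nu_B$. For $A=P_\bs$ the left side is $\left(\sum_{i=1}^ns_iz^i-w_nz^N\right)/(1-z^N)$. Thus $\nu_{P_\bs}$ has period $N$, and as a function on $\ZZ_N$ it is given by
\begin{equation}\label{eq_nu}
\nu_{P_\bs}(i)=s_i\quad(1\le i\le n),\qquad \nu_{P_\bs}(0)=-w_n .
\end{equation}

Let $\cV_j$ be the span of the functions $i\mapsto\zeta^i$ on $\ZZ_N$, where $\zeta$ runs over the roots of $A_j(z,z)$. These spaces are orthogonal to one another and to the constants. Each is invariant under $i\mapsto ci$ for every unit $c$ of $\ZZ_N$. Partial fractions and \eqref{eq_diag} show that $\nu_j\triangleq\nu_{A_j}$ and $\nu_{A_j^*}$ lie in $\cV_j$. By \eqref{eq_nu} we have $\nu_{P_\bs^*}(i)=\nu_{P_\bs}(-i)$, and projecting onto $\cV_j$ gives
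\begin{equation}\label{eq_reflect}
\nu_{A_j^*}(i)=\nu_j(-i).
\end{equation}

For a divisor $d<N$ of $N$, let $G_d=\{i\in\ZZ_N:\gcd(i,N)=d\}$. We say that $j$ \emph{owns} $d$ if $\nu_j$ is not constant on $G_d$. The following lemma is an analogue of a theorem of Sands on factorizations of cyclic groups \cite{Sands}.

\begin{lemma}\label{lem_own}
Every divisor $d<N$ of $N$ has at most one owner.
\end{lemma}
\begin{IEEEproof}
Choose a unit $c_j$ for every $j$, and put $\nu'(i)=\sum_j\nu_j(c_ji)$. By orthogonality, $\nu'$ and $\nu_{P_\bs}$ have the same sum and the same sum of squares. They also agree at $0$. Hence
\[
\sum_{i\ne0}\nu'(i)\left(\nu'(i)-1\right)=\sum_{i=1}^ns_i(s_i-1)=0 .
\]
As $\nu'$ takes integer values, $\nu'(d)\in\{0,1\}$. The units act transitively on $G_d$, and the $c_j$ are arbitrary. So $\sum_j\left(\max_{G_d}\nu_j-\min_{G_d}\nu_j\right)\le1$.
\end{IEEEproof}

\begin{example}
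For the two factors in Example~\ref{ex_nine}, the values at $i=1,\ldots,9$ are
\[
\nu_1=(0,1,-1,0,1,-1,0,1,-1),\qquad\nu_2=(0,0,1,0,0,2,0,0,-3).
\]
The first factor owns $1$ and the second owns $3$.
\end{example}

Let $A_1,\ldots,A_k$ be the factors with $A_j\ne A_j^*$, so that $|E(\bs)|\le2^k$. Put $\theta_j(i)=\nu_j(i)-\nu_j(-i)$. For $K\subseteq\{1,\ldots,k\}$, let $\bs^K$ be the string obtained by reversing the factors with index in $K$. By \eqref{eq_nu} and \eqref{eq_reflect}, its $i$th bit is $s_i-\sum_{j\in K}\theta_j(i)$. Since $\bs^{\{j\}}\ne\bs$, there is a least $\alpha_j\ge1$ with $\theta_j(\alpha_j)\ne0$.

\begin{lemma}\label{lem_sum}
Let $J\subseteq\{1,\ldots,k\}$ be nonempty and $\alpha_J=\sum_{j\in J}\alpha_j$. Then $\alpha_J<N$, and some $j\in J$ owns $\gcd(\alpha_J,N)$.
\end{lemma}
\begin{IEEEproof}
Let $h_j(i)=\theta_j(1)+\cdots+\theta_j(i)$. Computing $\sum_{K\subseteq J}(-1)^{|K|}P_{\bs^K}(tz,z)$ in two ways, we obtain
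\[
\sum_{i=0}^nt^{w_i}z^i\prod_{j\in J}\left(1-t^{-h_j(i)}\right)=P_\bs(tz,z)\prod_{j\in J}\left(1-\frac{A_j^*(tz,z)}{A_j(tz,z)}\right).
\]
Divide by $(t-1)^{|J|}$ and let $t\to1$. By \eqref{eq_diag} and \eqref{eq_reflect}, the result is
\[
\sum_{i=0}^nz^i\prod_{j\in J}h_j(i)=(1+z+\cdots+z^n)\prod_{j\in J}\ \sum_{i\ge1}\theta_j(i)z^i .
\]
The lowest term on the right has degree $\alpha_J$. So $\alpha_J\le n$, and $\prod_{j\in J}h_j(i)$ is zero at $i=\alpha_J-1$ but not at $i=\alpha_J$. Hence $\theta_j(\alpha_J)\ne0$ for some $j\in J$, that is, $\nu_j(\alpha_J)\ne\nu_j(-\alpha_J)$.
\end{IEEEproof}

\begin{theorem}\label{thm_two}
Let $n+1=p_1^{e_1}p_2^{e_2}$ with distinct primes $p_1,p_2$. Then $E_n\le2^{e_1+e_2}$. If both primes are odd, then $E_n=2^{e_1+e_2}$.
\end{theorem}
\begin{IEEEproof}
For nonempty $J\subseteq\{1,\ldots,k\}$, let $d_J$ be the greatest common divisor of $N$ and all $\alpha_j$ with $j\in J$. We first find a nonempty $K\subseteq J$ with $\gcd(\alpha_K,N)=d_J$. Choose $i\in J$ minimizing the power of $p_1$ in $\gcd(\alpha_i,N)$, and $j\in J$ minimizing the power of $p_2$ in $\gcd(\alpha_j,N)$. If neither $\{i\}$ nor $\{j\}$ works, then $\alpha_j$ contains a strictly higher power of $p_1$ than $\alpha_i$, and $\alpha_i$ contains a strictly higher power of $p_2$ than $\alpha_j$. In that case $K=\{i,j\}$ works.

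By Lemma~\ref{lem_sum}, we have $d_J<N$ and the owner of $d_J$ lies in $J$. Remove this owner from $J$ to obtain $J'$. If $J'$ is nonempty, then $d_J$ divides $d_{J'}$. The two numbers are different, by Lemma~\ref{lem_own}, because $d_{J'}$ has an owner in $J'$. Starting from $J=\{1,\ldots,k\}$, we obtain $k$ distinct divisors of $N$, all less than $N$, each dividing the next. Thus $k\le e_1+e_2$. For odd primes the matching lower bound is \eqref{eq_known}.
\end{IEEEproof}

\section{Conclusion}\label{sec_conclusion}
We studied how many binary strings can share a composition multiset, and obtained the following results:
\begin{itemize}
\item the growth exponent of $E_n$ is exactly $\log_32$;
\item a family of $2^k$ equivalent strings first appears at length $3^k-1$;
\item $E_n=2^{\lambda(n+1)}$ when $n+1$ is odd with two distinct prime divisors, and for the lengths in Corollary~\ref{cor_exact}.
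\end{itemize}

We have not proved the formula $E_n=2^{\lambda(n+1)}$ of \cite{ADMOP} for every $n$. The argument of Section~\ref{sec_two} meets two obstacles. With three or more primes, it no longer guarantees a subset sum of the $\alpha_j$ with the required greatest common divisor. It also allows one nonreciprocal factor for each factor $2$ of $n+1$, whereas the formula allows one for each factor $4$.

It would also be interesting to extend Corollary~\ref{cor_auto} to even lengths. Theorem~\ref{thm_littlewood} still holds there, but repeated factors modulo $2$ may allow minimal switchable divisors to overlap.

\end{document}
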